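# A short proof of the continuity and injectivity of optimal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli, Kim and McCann proved that optimal maps for non-negatively cross-curved costs are continuous and injective where the densities are bounded above and below. We give a short proof whose only input from transport theory is Kantorovich duality. It rests on one lemma, proved by comparing the volumes of three homothetic copies of convex sets. The proof does not need strong convexity of the domains, and it gives Hölder estimates for the map and its inverse up to the boundary. With a change of constants it also works under the weak Ma–Trudinger–Wang condition.

## 1. Introduction

### The theorem

Let $U,V\subset\mathbb R^n$ be bounded open sets with closures $X,Y$. Let $c$ be a cost function and put $b=-c$. Subscripts on $b$ denote derivatives. The hypotheses of [FKM1] are as follows.

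- **(B0)** $c\in C^4(X\times Y)$, that is, $c$ is the restriction of a $C^4$ function.
- **(B1)** For all $x\in X$ and $y\in Y$, the maps $q_y=b_y(\cdot,y):X\to\mathbb R^n$ and $p_x=b_x(x,\cdot):Y\to\mathbb R^n$ are diffeomorphisms onto their images. In particular $\det b_{xy}\ne0$ on $X\times Y$.
- **(B2)** All the sets $q_y(U)$ and $p_x(V)$ are convex.

We call $q_y$ and $p_x$ *charts*. A curve is *straight* in a chart if its image is an affinely parametrized segment.

- **(B3)** $\partial_s^2\partial_t^2\,b(x(t),y(s))\ge0$ at $s=t=0$, whenever $x(t)$ is straight in $q_{y(0)}$ and $y(s)$ is straight in $p_{x(0)}$.

The weak Ma–Trudinger–Wang condition **(A3w)** [MTW, TW] requires this inequality only when $\partial_s\partial_t\,b(x(t),y(s))=0$ at $s=t=0$. All these conditions are symmetric in $x$ and $y$.

Let $\mu=f^+dx$ and $\nu=f^-dy$ be probability measures on $U$ and $V$. An *optimal map* minimizes $\int c(x,G(x))\,d\mu$ among maps $G$ with $G_\#\mu=\nu$.

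**Theorem A.** *Assume (B0)–(B3). Suppose that $f^+(x)/f^-(y)\in L^\infty(U\times V)$, and that $f^-(y)/f^+(x)\in L^\infty(U'\times V)$ for an open set $U'\subset U$. Then there is an optimal map $G:X\to Y$ whose restriction to $U'$ is continuous and one-to-one.*

This is the main theorem of [FKM1], Theorem 2.1 there, with one hypothesis removed: that paper also requires the sets in (B2) to be strongly convex.

### Previous work

For the quadratic cost the result is due to Caffarelli [C1], who also proved Hölder continuity up to the boundary when both domains are convex [C2]. The best results I know for general costs on domains are these.

- Figalli, Kim and McCann [FKM2] replaced (B3) by (A3w), keeping strong convexity. They obtained interior Hölder continuity with an exponent independent of $c$. Vétois [Ve] independently proved continuity and injectivity under (A3w).
- Guillen and Kitagawa [GK] allowed $C^3$ costs and removed strong convexity. In exchange, both supports must be compactly contained in larger domains on which the cost satisfies the structural hypotheses.
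- Chen and Wang [CW] gave another proof, for a source compactly contained in a $c$-convex domain. Rankin [R] extended their method to generated Jacobian equations.

These proofs follow Caffarelli's scheme. They establish upper and lower Alexandrov estimates using $c$-cones and John's lemma. They then use tilted sections to exclude extreme points of contact sets, and obtain differentiability by a further argument. In [FKM1, FKM2] a separate theorem is needed to show that interior points are not matched with boundary points.

For the quadratic cost, Jhaveri–Savin [JS] and Figalli–Jhaveri [FJ] argue directly by mass balance, after John normalization. The recent preprint [O] proves bi-Hölder estimates for the squared distance on closed manifolds under (A3w). Its main difficulty is conjugate points, and its theorem does not cover Theorem A.

### What is new

The main contribution is the proof. It uses no Alexandrov estimates, $c$-cones, Monge–Ampère measures, John's lemma, renormalization, extreme points or tilted sections. Sections need not be small and may touch the boundary, so there is no boundary case. Continuity and injectivity are the same statement with $x$ and $y$ exchanged.

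The proof also gives more. To state the result we recall the one theorem that we quote.

**Kantorovich duality** [Vi, Theorem 5.10]. *There are a plan $\gamma$ minimizing $\int c\,d\gamma$ among measures on $X\times Y$ with marginals $\mu,\nu$, and continuous functions $u,v$ with*
$$u(x)=\max_{y\in Y}\,[b(x,y)-v(y)],\qquad v(y)=\max_{x\in X}\,[b(x,y)-u(x)],\tag{1}$$
*such that $\gamma$ is concentrated on the zero set $\Gamma$ of*
$$D(x,y)=u(x)+v(y)-b(x,y)\ge0 .$$

By (1), the functions $u,v,D$ are Lipschitz, with constants depending only on $c$, and the compact set $\Gamma$ projects onto both $X$ and $Y$.

**Theorem B.** *Assume (B0)–(B2) and either (B3) or (A3w). Let $(x_0,y_0)\in\Gamma$ and $\lambda,\Lambda,r>0$. Suppose that, almost everywhere,*
$$f^\pm\le\Lambda,\qquad f^+\ge\lambda\ \text{ on }U\cap B_r(x_0),\qquad f^-\ge\lambda\ \text{ on }V\cap B_r(y_0).$$
*Then there are $C,\sigma>0$, depending only on $c,U,V,\lambda,\Lambda,r$, such that*
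$$|x-x_0|\le C|y-y_0|^\sigma\quad\text{and}\quad|y-y_0|\le C|x-x_0|^\sigma\qquad\text{for all }(x,y)\in\Gamma .$$

The points $x_0,y_0$ may lie on the boundary. In particular, **if $\lambda\le f^\pm\le\Lambda$ throughout $U$ and $V$, then $\Gamma$ is the graph of a bi-Hölder homeomorphism $\overline U\to\overline V$.** To my knowledge this boundary statement is new for general (B3) or (A3w) costs. I do not claim the cost-independent exponent of [FKM2] or the $C^3$ setting of [GK]. Neither is part of Theorem A.

**Theorem B implies Theorem A.** Let $G(x)$ be a Borel choice of a point $y$ with $(x,y)\in\Gamma$, for instance the lexicographically least. The function $u$ is differentiable at almost every $x\in U$. At such a point, $(x,y)\in\Gamma$ forces $p_x(y)=\nabla u(x)$, which determines $y$ by (B1). Hence $\gamma=(\mathrm{id},G)_\#\mu$, and $G$ is optimal.

We may assume $U'\neq\emptyset$. We have $f^+(x)\le Cf^-(y)$ a.e. on $U\times V$ and $f^-(y)\le Cf^+(x)$ a.e. on $U'\times V$. Integrating each inequality in each variable shows that $f^\pm$ are bounded above, that $f^-$ is bounded away from zero on $V$, and that $f^+$ is bounded away from zero on $U'$. So Theorem B applies at $(x_0,G(x_0))$ for every $x_0\in U'$. Its first inequality shows that $G(x)=G(x_0)$ only if $x=x_0$. Its second shows that $G$ is continuous at $x_0$. ∎

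Sections 2–4 prove Theorem B under (B3), which completes the proof of Theorem A. Section 5 is needed only for (A3w).

**Conventions.** *Constants* depend only on $c,U,V,\lambda,\Lambda,r$. We write $|E|$ for Lebesgue measure and $\operatorname{osc}=\max-\min$. By (B0)–(B2) and compactness, the sets $q_y(X)$ and $p_x(Y)$ are convex bodies, with diameters bounded above and volumes bounded below by positive constants. The charts and their inverses have uniformly bounded first and second derivatives. In particular, the inverse charts are uniformly Lipschitz.

## 2. Convexity in charts

The following lemma is known; see [KM2] and [FKM1]. We include its proof, which follows Kim and McCann [KM1, KM2].

**Lemma 1.** *Assume (B0)–(B3). For $y,\hat y\in Y$, the functions $b(\cdot,\hat y)-b(\cdot,y)$ and $D(\cdot,y)$ are convex in the chart $q_y$. The same holds with the roles of $x$ and $y$ exchanged.*

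*Proof.* For $(x,y)\in X\times Y$ and $\xi,\eta\in\mathbb R^n$, let $y(s)$ be the local solution of $b_x(x,y(s))=b_x(x,y)+s\eta$ with $y(0)=y$. Put
$$S_{x,y}(\xi,\eta)=\frac{d^2}{ds^2}\Big|_{s=0}b_{xx}(x,y(s))[\xi,\xi].$$
For any $C^2$ curve with $x(0)=x$ and $\dot x(0)=\xi$,
$$\partial_t^2\big|_{t=0}\,b(x(t),y(s))=b_{xx}(x,y(s))[\xi,\xi]+b_x(x,y(s))\cdot\ddot x(0),$$
and the last term is affine in $s$. Hence $S_{x,y}(\xi,\eta)=\partial_s^2\partial_t^2\,b(x(t),y(s))$ at $s=t=0$. So (B3) gives $S\ge0$ on $U\times V$, and by continuity on $X\times Y$.

Now let $x(t)$, $0\le t\le 1$, be straight in $q_y$, and put $f(t)=b(x(t),\hat y)-b(x(t),y)$. Fix $\tau$. Let $y(s)$, $0\le s\le1$, run from $y$ to $\hat y$, straight in $p_{x(\tau)}$, and put $g(s)=\partial_t^2|_{t=\tau}\,b(x(t),y(s))$. Then $g'(0)=0$, because $b_y(x(t),y)$ is affine in $t$. Therefore
$$f''(\tau)=g(1)-g(0)=\int_0^1(1-s)\,S_{x(\tau),y(s)}(\xi,\eta)\,ds,\tag{2}$$
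where $\xi=\dot x(\tau)$ and $\eta=b_x(x(\tau),\hat y)-b_x(x(\tau),y)$. Thus $f$ is convex. Finally, by (1),
$$D(\cdot,y)=\max_{\hat y\in Y}\,\big[b(\cdot,\hat y)-b(\cdot,y)+v(y)-v(\hat y)\big]$$
is a maximum of convex functions. ∎

## 3. The key lemma

Fix $(x_0,y_0)$ as in Theorem B, and define
$$K_h=\{x\in X: D(x,y_0)\le h\},\qquad \varphi_y(x)=b(x,y)-b(x,y_0).$$
The lemma says that if $K_h$ reaches almost as far as $K_{2h}$ in some direction, then $K_{2h}$ is thin in that direction.

**Lemma 2.** *There is a constant $L$ such that, for all $h>0$ and $y^*\in Y$,*
$$\max_{K_{2h}}\varphi_{y^*}\le\max_{K_h}\varphi_{y^*}+h\quad\Longrightarrow\quad\operatorname*{osc}_{K_{2h}}\varphi_{y^*}\le Lh .$$

We construct a convex set $W\subset Y$ which plays the part of a polar body of $K_{2h}$. Mass balance forces a fixed fraction of $W$ to lie in a certain subset $B$, while a large oscillation would make $B$ a thin layer of $W$. Comparing the image of a section with the image of its core is Caffarelli's idea [C1]. Using it through mass balance alone is in the spirit of [JS, FJ].

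*Proof.* Write $K=K_{2h}$. Let $x_1$ maximize $\varphi_{y^*}$ on $K_h$, and let $x_2$ minimize $\varphi_{y^*}$ on $K$. Put
$$\psi(x,y)=\varphi_y(x)-\varphi_y(x_1),\qquad N(y)=\max_{x\in K}\psi(x,y),\qquad \ell=-\psi(x_2,y^*).$$
The function $\psi$ vanishes when $x=x_1$ or $y=y_0$, so $N\ge0=N(y_0)$. The hypothesis says that $N(y^*)\le h$. Since $\operatorname{osc}_K\varphi_{y^*}=N(y^*)+\ell$, it suffices to bound $\ell/h$. The definition of $D$ gives the identity
$$\psi(z,y)-\psi(x,y)=\big[D(z,y_0)-D(x,y_0)\big]-\big[D(z,y)-D(x,y)\big].\tag{3}$$

Identify $X$ with its image in the chart $q_{y_0}$, and $Y$ with its image in the chart $p_{x_1}$. Convex combinations and volumes below refer to these charts. By Lemma 1, $K$ is convex, $\psi$ is convex in each variable separately, and $N$ is convex.

By the uniform bounds on the charts, there are constants $0<\lambda'\le\Lambda'$ and $\theta\in(0,\frac13]$ with the following properties. The densities of $\mu$ and $\nu$ in these charts are at most $\Lambda'$. They are at least $\lambda'$ almost everywhere on $(1-3\theta)x_0+3\theta X$ and on $(1-3\theta)y_0+3\theta Y$, respectively. Set
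$$H=2h/\theta,\qquad\varepsilon=\theta/4,$$
$$W=\{y\in Y:N(y)\le H\},\qquad B=\{y\in W:\psi(x_2,y)\ge-H\}.$$
The set $W$ is convex and contains $y_0$ and $y^*$.

**Step 1. All the mass in $W_0=(1-\varepsilon)y_0+\varepsilon W$ comes from $K$.**

Let $(x,y)\in\Gamma$ with $y\in W_0$. By convexity,
$$N(y)\le\varepsilon H=h/2.\tag{4}$$
The set $E=\{z\in X:D(z,y)\le D(x_1,y)\}$ contains $x$ and $x_1$. It is connected, being convex in the chart $q_y$. For $z\in E\cap K$, identity (3) gives
$$D(z,y_0)\le D(x_1,y_0)+\psi(z,y)\le 3h/2 .$$
So the continuous function $D(\cdot,y_0)$ omits the value $2h$ on $E$. It is less than $2h$ at $x_1$, hence on all of $E$. Thus $x\in K$.

Since $\gamma$ is concentrated on $\Gamma$, it follows that
$$\lambda'\varepsilon^n|W|\le\nu(W_0)\le\mu(K)\le\Lambda'|K|.\tag{5}$$

**Step 2. All the mass in $A=(1-3\theta)x_0+\theta x_1+\theta x_2+\theta K$ goes to $B$.**

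Let $(x,y)\in\Gamma$ with $x\in A$. Since $D\ge0$ and $D(x,y)=0$, identity (3) gives $\psi(z,y)-\psi(x,y)\le2h$ for all $z\in K$. That is, $\psi(x,y)\ge N(y)-2h$.

For each $i\in\{1,2\}$ we can write $x=(1-\theta)x'+\theta x_i$ with $x'\in K$. By convexity,
$$\psi(x,y)\le N(y)-\theta\,\big[N(y)-\psi(x_i,y)\big].\tag{6}$$
Hence $N(y)-\psi(x_i,y)\le H$. For $i=1$ this says $y\in W$. For $i=2$ it gives $\psi(x_2,y)\ge-H$. Thus $y\in B$, and
$$\lambda'\theta^n|K|\le\mu(A)\le\nu(B)\le\Lambda'|B|.\tag{7}$$

**Step 3. $\ell\,|B|\le 2nH\,|W|$.**

This is clear if $\ell\le2H$. Otherwise put $\delta=2H/\ell<1$ and $W_1=(1-\delta)W+\delta y^*\subset W$. The function $\psi(x_2,\cdot)$ is at most $H$ on $W$ and equals $-\ell$ at $y^*$. By convexity,
$$\psi(x_2,\cdot)\le H-\delta(H+\ell)<-H\quad\text{on }W_1.\tag{8}$$
So $B$ misses $W_1$, and $|B|\le\big(1-(1-\delta)^n\big)|W|\le n\delta|W|$.

**Conclusion.** Combining (7), Step 3 and (5),
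$$\ell\,|K|\le\frac{2nH}{(\varepsilon\theta)^n}\Big(\frac{\Lambda'}{\lambda'}\Big)^2|K| .$$
The set $K$ contains a neighbourhood of $x_0$ in the convex body $X$, so $|K|>0$. Since $H=2h/\theta$, the ratio $\ell/h$ is bounded by a constant. ∎

## 4. Proof of Theorem B

Write $q=q_{y_0}$. Given $\hat y\in Y$, let $y(t)$, $0\le t\le1$, run from $y_0$ to $\hat y$, straight in $p_{x_0}$. Its initial velocity in the original coordinates is
$$e=b_{xy}(x_0,y_0)^{-1}\big(p_{x_0}(\hat y)-p_{x_0}(y_0)\big).$$
By Taylor's formula there is a constant $R\ge1$ such that
$$|\varphi_{y(t)}(x)-t\,q(x)\cdot e|\le R^2t^2\qquad(x\in X,\ 0\le t\le1).$$

Let $w(h)=\operatorname{osc}_{K_h}(q\cdot e)$. This function is nondecreasing and bounded by a constant. For $0<h\le1$ choose
$$t=\frac{h}{2\big[w(2h)-w(h)+R\sqrt h\,\big]}.$$
Then $t\le1$ and $R^2t^2\le h/4$, so
$$\max_{K_{2h}}\varphi_{y(t)}-\max_{K_h}\varphi_{y(t)}\le t\,[w(2h)-w(h)]+2R^2t^2\le h .$$
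Lemma 2 now gives $t\,w(2h)\le(L+\frac12)h$. Substituting the value of $t$ and rearranging, we obtain the hole-filling inequality
$$w(h)\le\beta\,w(2h)+R\sqrt h,\qquad\beta=\frac{2L}{2L+1}<1.\tag{9}$$

Choose $\sigma\in(0,\frac12]$ with $2^\sigma\beta<1$. Then choose a constant $C_1\ge\sup w$ with $2^\sigma\beta C_1+R\le C_1$. The bound $w(h)\le C_1h^\sigma$ holds for $h\ge1$, and by (9) it passes from $2h$ to $h$ when $h\le 1$. So it holds for all $h>0$.

For any $x\in X$, both $x$ and $x_0$ lie in $K_h$ whenever $h>D(x,y_0)$. Therefore
$$|(q(x)-q(x_0))\cdot e|\le C_1D(x,y_0)^\sigma .$$
As $\hat y$ ranges over $Y$, the vectors $e$ fill a set whose volume is bounded below and whose diameter is bounded above. Such a set cannot lie in a thin slab, so $\sup_e|d\cdot e|\ge|d|/C_2$ for all $d\in\mathbb R^n$, with $C_2$ a constant. Since $q^{-1}$ is Lipschitz,
$$|x-x_0|\le C_3D(x,y_0)^\sigma\qquad(x\in X).$$

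If $(x,y)\in\Gamma$, then $D(x,y_0)=D(x,y_0)-D(x,y)\le C_4|y-y_0|$. This proves the first inequality of Theorem B. The hypotheses of that theorem are symmetric in $x$ and $y$, so the second follows as well. ∎

This completes the proof of Theorem A.

## 5. The weak Ma–Trudinger–Wang condition

Now assume (A3w) in place of (B3). Convexity is replaced by the following quantitative form of Loeper's maximum principle [L]. Part (i) is the quantitative quasiconvexity of [GK]. The use of a differential inequality goes back to [KM1] and [Vi, Chapter 12].

**Lemma 3.** *There is a constant $M\ge1$ with the following property. Let $x(t)$, $0\le t\le1$, be straight in $q_y$, and let $f(t)=b(x(t),\hat y)-b(x(t),y)$. Suppose $f(0)\le m$, and let $a\ge0$.*

*(i) If $f(1)\le m+a$, then $f(t)\le m+Mta$.*

*(ii) If $f(1)\le m-a$, then $f(t)\le m-ta/M$.*

*The same holds with the roles of $x$ and $y$ exchanged.*

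*Proof.* The expression $S(\xi,\eta)$ is quadratic in each of $\xi$ and $\eta$, with bounded coefficients. Condition (A3w) says that it is nonnegative when $\xi\cdot\eta=0$. Splitting $\xi$ into components parallel and orthogonal to $\eta$ gives
$$S(\xi,\eta)\ge-C|\xi|\,|\eta|\,|\xi\cdot\eta| .$$
In (2), the vectors $\xi,\eta$ are bounded and $\xi\cdot\eta=f'(\tau)$. So there is a constant $k>0$ such that $f''>-k|f'|$ wherever $f'\ne0$.

We may assume $a>0$, since the case $a=0$ follows from (i) in the limit. Taking upper signs for (i) and lower signs for (ii), put
$$\omega(t)=m\pm a\,\frac{\int_0^te^{\mp ks}\,ds}{\int_0^1e^{\mp ks}\,ds}.$$
Then $\omega'\ne0$, $\omega''=-k|\omega'|$, and $f\le\omega$ at both endpoints. At an interior maximum of $f-\omega$ we would have $f'=\omega'\neq0$ and $f''\le\omega''=-k|f'|$, which is impossible. Hence $f\le\omega$. The quotient of integrals lies between $e^{-k}t$ and $e^kt$, so $M=e^k$ works. ∎

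Condition (B3) entered Sections 3 and 4 only through the convexity of $K$, $W$ and $E$, and through inequalities (4), (6) and (8).

The case $a=0$ of Lemma 3 shows that the functions $b(\cdot,\hat y)-b(\cdot,y)$ have convex sublevel sets in the chart $q_y$, and likewise with $x$ and $y$ exchanged. This property survives adding constants and taking maxima. So $K$, $W$ and $E$ are still convex in their respective charts.

In the proof of Lemma 2, now take
$$H=2Mh/\theta,\qquad\varepsilon=\theta/(4M^2),\qquad\delta=2MH/\ell .$$
The three inequalities are replaced as follows.

- **For (4).** Apply (i) to $\psi(z,\cdot)$ for each $z\in K$, along the segment from $y_0$ to a point of $W$, with $m=0$ and $a=H$. This gives $N\le M\varepsilon H=h/2$ on $W_0$, as before.
- **For (6).** Apply (ii) to $\psi(\cdot,y)$ along the segment from $x'$ to $x_i$, with $m=N(y)$ and $a=N(y)-\psi(x_i,y)$. This gives $\psi(x,y)\le N(y)-\theta a/M$. Hence $a\le H$, as before.
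- **For (8).** When $\ell>2MH$, apply (ii) to $\psi(x_2,\cdot)$ along the segment from a point of $W$ to $y^*$, with $m=H$ and $a=H+\ell$. This gives $\psi(x_2,\cdot)\le H-\delta(H+\ell)/M<-H$ on $W_1$.

Thus (5) and (7) hold as stated, and Step 3 becomes $\ell|B|\le2nMH|W|$. Lemma 2 follows with a larger $L$, and Section 4 is unchanged. This proves Theorem B under (A3w). ∎
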